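\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dur}{\tilde{\tilde{/}}}
\newcommand{\shf}{\tilde{/}}
\numberwithin{equation}{section}

\title[Super-torsors from integrals]{Super-torsors from integrals: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuoka, Shibata and Shimada proved that the quotient of an affine super-scheme $X$ by an affine algebraic super-group $G$ is affine, and that $X$ is a super-torsor over it, in two cases: (I)~$G$ is finite over a commutative ring and acts freely; (II)~$G$ is defined over a field, has an integral and acts strongly freely. We give one short, elementary proof for both. Integrals provide local dual bases of $\cO(X)$ over the invariants, and Nakayama's Lemma, applied to the expansion of $1$, gives faithful flatness. We use no bosonization, no theorem on Hopf-Galois extensions and no structure theory of super-groups. In Case (II) the proof does not need $G$ to be algebraic.
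\end{abstract}

\maketitle

\section{Introduction}

Integrals serve in super-geometry as a substitute for linear reductivity, which few super-groups enjoy. This note shows that the basic theorem on quotients by super-groups with integral follows directly from the invariance of the integral.

\subsection{Background and aim}
A free action of a finite group scheme on an affine scheme has an affine quotient, by a theorem of Grothendieck \cite[III, \S2]{DG}. Oberst \cite{O} obtained the same conclusion for strongly free actions of linearly reductive groups over a field. Zubkov \cite{Z} extended the first result to finite super-groups over a field. Masuoka, Shibata and Shimada \cite[Theorem 1.2]{MSS} then generalized both results. Our aim is a simpler proof of their theorem.

\subsection{Conventions on super-symmetry}\label{subsec:conventions}
We follow the terminology of \cite{MSS}. The base $k$ is a non-zero commutative ring. A \emph{super-algebra} is a $\mathbb{Z}_2$-graded $k$-algebra in which even elements are central and odd elements have square zero. Tensor products are multiplied by the sign rule. A linear map need not be even unless we say so.

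A super-algebra map $R\to R'$ is an \emph{fpqc covering} if $R'$ is a faithfully flat left $R$-module. It is an \emph{fppf covering} if $R'$ is also a finitely presented $R$-super-algebra. A set-valued functor on super-algebras is a \emph{dur sheaf} (resp., a \emph{sheaf}) if it preserves finite products and the equalizers $R\to R'\rightrightarrows R'\otimes_RR'$ of fpqc (resp., fppf) coverings. These diagrams are equalizers because they split after $\otimes_RR'$. Thus affine super-schemes are dur sheaves.

Throughout, an affine super-group $G$ acts from the right on an affine super-scheme $X$. We write
\[
A=\cO(G),\quad B=\cO(X),\quad \rho:B\to B\otimes A,\quad C=\{b\in B\mid \rho(b)=b\otimes1\}
\]
for the two coordinate super-algebras, the co-action and the invariants. The Hopf structure maps of $A$ are $\Delta,\varepsilon,S$, and we use Sweedler's notation. Let $Y$ be the affine super-scheme represented by $C$. The morphism $X\times G\to X\times_YX$, $(x,g)\mapsto(x,xg)$, corresponds to
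\[
\beta:B\otimes_CB\to B\otimes A,\qquad \beta(u\otimes b)=(u\otimes1)\rho(b).
\]
The action is \emph{free} if this morphism is injective on $R$-points for every $R$, and \emph{strongly free} if $\beta$ is surjective. We call $X\to Y$ a \emph{$G$-super-torsor} if $C\hookrightarrow B$ is an fpqc covering and $\beta$ is bijective.

The quotients $X\dur G$ and $X\shf G$ are the dur sheaf and the sheaf associated with $R\mapsto X(R)/G(R)$, as in \cite[Part I, 5.4--5.5]{J}. Equivalently, they are the co-equalizers of the action and the projection $X\times G\rightrightarrows X$ among dur sheaves and among sheaves. We will verify this universal property directly.

We say that $G$ is \emph{algebraic} if $A$ is a finitely generated algebra, and \emph{finite} if $A$ is a finitely generated projective $k$-module. We say that $X$ is \emph{Noetherian} if ascending chains of super-ideals of $B$ terminate. A \emph{left integral} is an element $\phi$ of $A^*=\Hom_k(A,k)$ such that
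\begin{equation}\label{eq:integral}
\sum a_{(1)}\,\phi(a_{(2)})=\phi(a)1,\qquad a\in A.
\end{equation}
The homogeneous components of a left integral are left integrals. Over a field, $G$ \emph{has an integral} if it has a non-zero left integral. Right integrals give the same notion, by $\phi\mapsto\phi\circ S$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{itemize}
\item[(I)] $G$ is finite, and the action is free;
\item[(II)] $k$ is a field, $G$ has an integral, and the action is strongly free.
\end{itemize}
Then $X\dur G$ is the affine super-scheme $Y$, and $X\to Y$ is a $G$-super-torsor. If $G$ is algebraic, as it always is in Case \textup{(I)}, then $C\hookrightarrow B$ is an fppf covering and $X\shf G=Y$. If $X$ is Noetherian, then so is $Y$.
\end{theorem}

This contains \cite[Theorem 1.2]{MSS} together with its detailed forms \cite[Theorems 2.12 and 3.18]{MSS}, in which $G$ is algebraic.

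\subsection{The method}
The proof has three steps.
\begin{enumerate}
\item On any finite subset of $A$, the co-unit is a finite sum of functionals $a\mapsto\phi_j(aa_j)$, where the $\phi_j$ are left integrals (Proposition \ref{prop:counit}).
\item Strong freeness turns this into an expansion $b=\sum_if_i(b)x_i$, valid on a given finite subset of $B$. The coefficients $f_i(b)$ are integrals along orbits, so they lie in $C$ (Section \ref{subsec:proof}).
\item The expansion shows at once that $B$ is flat over $C$ and that $\beta$ is injective. Its special case $b=1$ shows that the flatness is faithful (Lemma \ref{lem:dual}).
\end{enumerate}

\subsection{Relation to earlier work}
The proof in \cite{MSS} passes by bosonization to non-commutative Hopf algebras. It then applies the Kreimer-Takeuchi Theorem \cite{KT} in Case (I), and two theorems of Schauenburg and Schneider \cite{SS} in Case (II). To obtain faithful flatness in Case (II), it also uses the tensor product decomposition of $A$ from \cite{M} and Sullivan's classification \cite{Su} of algebraic groups with integral, treating zero and positive characteristic separately. None of these results is needed here.

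Our tools have classical sources. Dual bases made from a trace appear in Chase, Harrison and Rosenberg \cite{CHR} for finite groups, and in \cite{KT} for finite Hopf algebras. Closest to Step (2) is the work of Beattie, D\u{a}sc\u{a}lescu and Raianu \cite{BDR}. For ordinary Hopf algebras with integral, they deduce flatness and the bijectivity of $\beta$ from its surjectivity. Step (1) is a super version of the Hopf module argument of Larson and Sweedler \cite{LS}; see also \cite{Sw}, \cite{P}. Modules with local dual bases are the locally projective modules of \cite{ZH}, and our use of Nakayama's Lemma is modelled on the familiar one for trace ideals of projective modules over commutative rings.

The simplification rests on two observations. The expansion of $1$ already forces faithfulness, with no finiteness of $B$ over $C$; this removes the structure theory. Moreover, all three steps can be carried out on the super-algebras themselves, in both cases together; this removes the bosonization.

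\section{Affinity from dual bases}

\subsection{Local dual bases}
In this subsection $C$ may be any super-subalgebra of a super-algebra $B$.

\begin{definition}
A \emph{dual basis for} a subset $F\subset B$ is a finite family of left $C$-linear maps $f_i:B\to C$ and elements $x_i\in B$ such that $b=\sum_if_i(b)x_i$ for all $b\in F$.
\end{definition}

Given such a family and a right $C$-module $V$, we have in $V\otimes_CB$
\begin{equation}\label{eq:expand}
\sum_lv_l\otimes b_l=\sum_i\Big(\sum_lv_lf_i(b_l)\Big)\otimes x_i,\qquad v_l\in V,\ b_l\in F.
\end{equation}

\begin{lemma}\label{lem:dual}
If every finite subset of $B$ has a dual basis, then $C\hookrightarrow B$ is an fpqc covering.
\end{lemma}

\begin{proof}
Let $V\subset V'$ be right $C$-modules, and suppose that $z=\sum_lv_l\otimes b_l\in V\otimes_CB$ vanishes in $V'\otimes_CB$. Take a dual basis for $\{b_l\}$. Applying $\mathrm{id}\otimes f_i$ gives $\sum_lv_lf_i(b_l)=0$ in $V'$, hence in $V$. So $z=0$ by \eqref{eq:expand}, and $B$ is flat.

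Now take a dual basis for $\{1\}$, and put $c_i=f_i(1)$. Then
\begin{equation}\label{eq:one}
1=\sum_ic_ix_i,\qquad\text{whence}\qquad c_j=\sum_ic_if_j(x_i).
\end{equation}
Suppose that all the $f_j(x_i)$ lie in a maximal right ideal $\mathfrak{m}$ of $C$. The odd elements generate a nil ideal, so $\mathfrak{m}=\mathfrak{m}_0\oplus C_1$ with $\mathfrak{m}_0$ maximal in $C_0$. Inverting the central set $C_0\setminus\mathfrak{m}_0$ gives a local ring $C_{\mathfrak{m}}$ with radical $\mathfrak{m}C_{\mathfrak{m}}$. By the second equation in \eqref{eq:one} and Nakayama's Lemma, $\sum_ic_iC_{\mathfrak{m}}=0$. So some $t\in C_0\setminus\mathfrak{m}_0$ kills every $c_i$. The first equation then gives $t=0$, which is absurd.

Hence $1=\sum_{i,j}f_j(x_i)d_{ij}$ for some $d_{ij}\in C$. The map
\[
B\to C,\qquad b\mapsto\sum_{i,j}f_j(bx_i)d_{ij}
\]
is left $C$-linear and sends $1$ to $1$. Thus $C$ is a direct summand of the flat module $B$, which is therefore faithfully flat.
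\end{proof}

\subsection{Two standard facts on actions}\label{subsec:standard}
The next two lemmas are well known; compare \cite[Proposition 2.6 and Remark 2.8]{MSS} and \cite[Proposition 1.6]{MOT}. We include the usual proofs.

\begin{lemma}\label{lem:free}
A free action of a finite $G$ is strongly free.
\end{lemma}

\begin{proof}
Put $E=B\otimes A$, $D=\operatorname{Im}\beta$ and $Q=E/D$. The two canonical maps $E\rightrightarrows E\otimes_DE$ are points of $X\times G$ with the same image in $X\times X$, so they are equal. Hence $E\otimes_DE=E\otimes1$, and $Q\otimes_DQ=0$.

Since $D\supset B\otimes1$, the $D$-module $Q$ is finitely generated. If $Q\ne0$, choose a minimal finite set of homogeneous generators and divide by all but one. Up to degree shift, the result is $D/I$ for a proper super-ideal $I$. Then $Q\otimes_DQ$ maps onto $D/I\otimes_DD/I=D/I\ne0$, a contradiction.
\end{proof}

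\begin{lemma}\label{lem:criterion}
Suppose that $X\to Y$ is a $G$-super-torsor.
\begin{itemize}
\item[(1)] We have $X\dur G=Y$.
\item[(2)] If $A$ is a finitely presented super-algebra, then $C\hookrightarrow B$ is an fppf covering and $X\shf G=Y$.
\item[(3)] If $X$ is Noetherian, then so is $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The isomorphism $\beta$ identifies the maps $B\rightrightarrows B\otimes_CB$ with $b\mapsto b\otimes1$ and $\rho$. So for every dur sheaf $Z$ the diagram
\[
Z(C)\to Z(B)\rightrightarrows Z(B\otimes A)
\]
is an equalizer. By Yoneda's Lemma, this is the universal property of $X\dur G$.

(2) The $B$-super-algebra $B\otimes_CB\simeq B\otimes A$ is finitely presented. Choose finitely many homogeneous $b_l$ such that the $1\otimes b_l$ generate it. They define a map $P\to B$ from a polynomial super-algebra $P$ over $C$. The functor $B\otimes_C-\simeq-\otimes_CB$ is faithfully exact on $C$-super-modules, so $P\to B$ is surjective. Let $K$ be its kernel. By finite presentation, the ideal $B\otimes_CK$ of $B\otimes_CP$ is generated by finitely many homogeneous elements of $1\otimes K$. By faithful exactness again, these generate $K$. So the covering is fppf, and the argument of (1) applies to every sheaf $Z$.

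(3) Faithful flatness gives $I=IB\cap C$ for every super-ideal $I$ of $C$.
\end{proof}

\section{Dual bases from integrals}

\subsection{Preliminaries on translations}
For $\xi\in A^*$ and a super-algebra $R$, define the left $R$-linear map
\[
\xi_R:R\otimes A\to R,\qquad \xi_R(r\otimes a)=r\,\xi(a).
\]
If $\xi$ and $r\in R$ are homogeneous, the sign rule gives
\begin{equation}\label{eq:sign}
\xi_R\big(w(r\otimes1)\big)=(-1)^{|\xi||r|}\,\xi_R(w)\,r,\qquad w\in R\otimes A.
\end{equation}

By Yoneda's Lemma, a left super-comodule structure $\lambda:M\to A\otimes M$ amounts to right actions of the groups $G(R)$ on $R\otimes M$ by even $R$-linear maps, natural in $R$. The action is
\[
(r\otimes m)^g=\sum r\,g(m_{(-1)})\otimes m_{(0)},
\]
and $\lambda$ is recovered from $R=A$, $g=\mathrm{id}$. For $(M,\lambda)=(A,\Delta)$ we get the left translations, which are $R$-super-algebra automorphisms of $R\otimes A$. In these terms \eqref{eq:integral} says that
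\begin{equation}\label{eq:invariance}
\phi_R(w^g)=\phi_R(w)\qquad\text{for all }R,\ g\in G(R),\ w\in R\otimes A.
\end{equation}

A \emph{Hopf module} is a left $A$-super-module $M$ with a left super-comodule structure $\lambda$ such that $\lambda(am)=\Delta(a)\lambda(m)$. Equivalently, $(wn)^g=w^gn^g$ for all $w\in R\otimes A$, $n\in R\otimes M$ and $g\in G(R)$. An element $m$ is \emph{invariant} if $\lambda(m)=1\otimes m$. We need the easy half of the fundamental theorem on Hopf modules.

\begin{lemma}\label{lem:hopf}
A Hopf module is generated over $A$ by its invariants.
\end{lemma}

\begin{proof}
Let $g,h\in G(A\otimes A)$ be the points $a\mapsto a\otimes1$ and $a\mapsto1\otimes a$, so that $gh=\Delta$. The identity $(gh)^{-1}g=h^{-1}$ reads
\[
\sum\Delta(Sa_{(1)})\,(a_{(2)}\otimes1)=1\otimes Sa.
\]
Hence $p(m):=\sum S(m_{(-1)})m_{(0)}$ is invariant:
\[
\lambda(p(m))=\sum\Delta(Sm_{(-2)})\,(m_{(-1)}\otimes1)(1\otimes m_{(0)})=1\otimes p(m).
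\]
The antipode axiom gives $m=\sum m_{(-1)}\,p(m_{(0)})$.
\end{proof}

\subsection{The co-unit in terms of integrals}

\begin{prop}\label{prop:counit}
Suppose that $G$ is finite, or that $k$ is a field and $G$ has an integral. For every finitely generated $k$-submodule $U\subset A$, there are finitely many homogeneous left integrals $\phi_j$ and elements $a_j\in A$ such that
\[
\varepsilon(a)=\sum_j\phi_j(aa_j),\qquad a\in U.
\]
\end{prop}

\begin{proof}
Suppose that $G$ is finite. Make $A^*$ a left $A$-super-module by $(a'\xi)(a)=\xi(aa')$. Since $A$ is finitely generated projective, $\xi\mapsto\xi_R$ extends to an identification of $R\otimes A^*$ with the module of left $R$-linear maps $\Xi:R\otimes A\to R$, on which $v\in R\otimes A$ acts by $(v\Xi)(w)=\Xi(wv)$. Let $G(R)$ act by $\Xi^g(w)=\Xi(w^{g^{-1}})$. Translations are algebra automorphisms, so $(v\Xi)^g=v^g\,\Xi^g$. Thus $A^*$ is a Hopf module, and by \eqref{eq:invariance} its invariants are the left integrals. Lemma \ref{lem:hopf} gives $\varepsilon=\sum_ja_j\phi_j$, which is the required formula on all of $A$.

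Suppose that $k$ is a field, and let $\phi\ne0$ be a homogeneous left integral. Consider the super-ideal $N=\{a\in A\mid\phi(aA)=0\}$. Expanding in a $k$-basis of $R$ shows that
\[
R\otimes N=\{w\in R\otimes A\mid\phi_R(wv)=0\ \text{for all}\ v\in R\otimes A\}.
\]
By \eqref{eq:invariance} this is stable under $G(R)$, so $N$ is a Hopf submodule of $A$. The invariants of $A$ are the scalars, and $1\notin N$. Hence $N=0$ by Lemma \ref{lem:hopf}. The functionals $a\mapsto\phi(aa')$, $a'\in A$, therefore restrict to a subspace of $U^*$ with zero annihilator in $U$. As $\dim U<\infty$, this subspace is $U^*$, and it contains $\varepsilon|_U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
The map $\beta$ is surjective, by Lemma \ref{lem:free} in Case (I) and by assumption in Case (II). By super-commutativity, every element of $B\otimes A$ is then a sum of products $\rho(y)(x\otimes1)$ with $x,y\in B$ homogeneous.

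Let $F\subset B$ be finite. Write each $\rho(b)$, $b\in F$, as a finite sum $\sum b_{(0)}\otimes b_{(1)}$, and apply Proposition \ref{prop:counit} to the span $U$ of the $b_{(1)}$. We obtain
\[
b=\sum b_{(0)}\,\varepsilon(b_{(1)})=\sum_j(\phi_j)_B\big(\rho(b)(1\otimes a_j)\big),\qquad b\in F.
\]
Write each $1\otimes a_j$ as a sum of products $\rho(y)(x\otimes1)$, and pull out $x$ by \eqref{eq:sign}. The resulting sign does not depend on $b$, so we absorb it into $x$. After renumbering the terms, we have
\begin{equation}\label{eq:key}
b=\sum_if_i(b)\,x_i\quad(b\in F),\qquad\text{where}\quad f_i(b):=(\phi_i)_B\big(\rho(by_i)\big)\quad(b\in B).
\end{equation}
Each $f_i$ is left $C$-linear, since $\rho(c)=c\otimes1$ for $c\in C$. It takes values in $C$, since for any left integral $\phi$ and any $b\in B$,
\[
\rho\Big(\sum b_{(0)}\phi(b_{(1)})\Big)=\sum b_{(0)}\otimes b_{(1)}\phi(b_{(2)})=\sum b_{(0)}\phi(b_{(1)})\otimes1.
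\]
So \eqref{eq:key} is a dual basis for $F$. By Lemma \ref{lem:dual}, $C\hookrightarrow B$ is an fpqc covering.

Let $z=\sum_lu_l\otimes b_l\in\operatorname{Ker}\beta$, and take $F=\{b_l\}$ in \eqref{eq:key}. For every $i$,
\[
\sum_lu_lf_i(b_l)=(\phi_i)_B\big(\beta(z)\rho(y_i)\big)=0.
\]
Hence $z=0$ by \eqref{eq:expand}. Thus $\beta$ is bijective, and $X\to Y$ is a $G$-super-torsor.

Lemma \ref{lem:criterion} gives the remaining assertions, once we note that $A$ is finitely presented when $G$ is algebraic. In Case (II) this follows from Hilbert's Basis Theorem. In Case (I), $A$ is a finitely presented $k$-module. As a super-algebra it is then presented by finitely many homogeneous module generators, subject to their finitely many linear relations, their multiplication table and one relation expressing $1$. \qed

\subsection{A remark and an example}

\begin{rem}
In Case (I) we may take $U=A$, so that one dual basis serves for all of $B$. Hence $B$ is a finitely generated projective $C$-module, as is also shown in \cite{MSS}. The characterization of super-groups with integral in \cite[Theorem 3.7]{MSS} is a separate result, which we neither use nor reprove.
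\end{rem}

The smallest example shows why no normalization $\phi(1)=1$ is needed.

\begin{example}
Let $A=k\oplus k\theta$ with $\theta$ odd and primitive. The values $\phi(1)=0$, $\phi(\theta)=1$ define an odd left integral, and $\varepsilon(a)=\phi(a\theta)$. A co-action has the form $\rho(b)=b\otimes1+\partial(b)\otimes\theta$, where $\partial=\phi_B\circ\rho$, and $C=\operatorname{Ker}\partial$. Suppose that $\partial(y)=1$ for some odd $y$. Then $1\otimes\theta=\rho(y)-y\otimes1$, and \eqref{eq:key} becomes
\[
b=\partial(by)+\partial(b)\,y,\qquad b\in B.
\]
Although $\partial$ vanishes on $C$, the map $b\mapsto\partial(by)$ retracts $B$ onto $C$. Zubkov uses this identity for this particular super-group in \cite[Section 3]{Z}. Formula \eqref{eq:key} extends it to all the actions in Theorem \ref{thm:main}.
\end{example}

\end{document}
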